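\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hn}{\mathbb{H}_n}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dlim}{\stackrel{d}{\rightarrow}}
\newcommand{\plim}{\stackrel{\pr}{\rightarrow}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{A classification of the local limits of\\ spatial inhomogeneous random graphs}
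\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ weighted vertices uniformly in a $d$-dimensional box of volume $n$, and join pairs independently, with probabilities that depend on their distance, their weights and $n$. Van der Hofstad, van der Hoorn and Maitra studied local convergence of these graphs to the natural infinite model under a polynomial decay assumption. We replace this assumption by a necessary and sufficient condition, which allows infinite mean degree: the infinite model is locally finite, and the expected proportion of isolated vertices has the right limit.

We then determine the other possible limits. For $d\ge2$ and arbitrary edge probabilities, every local limit is the free product of an infinite spatial model with the local limit of the long edges. For $d=1$ this is false in general, and true if the edge probabilities decrease with distance. For i.i.d.\ weights and monotone connection functions, we list all local limits in every dimension, in terms of a microscopic, a mesoscopic and a macroscopic kernel.
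\end{abstract}

\section{Introduction and main results}

Spatial random graphs are a standard way to model networks that are sparse, are clustered, and have widely varying degrees. Examples include hyperbolic random graphs \cite{Kri}, geometric inhomogeneous random graphs \cite{BKL} and the age-dependent random connection model \cite{GGLM}. Local convergence \cite{AS,BS} reduces many questions about such a sequence of graphs to questions about one infinite graph. One would therefore like to know when a spatial model has a local limit, and what this limit can be.

After work on particular models \cite{GGLM,KL}, a general theorem was given by van der Hofstad, van der Hoorn and Maitra \cite[Theorems 1.9 and 1.11]{HHM}. They introduced spatial inhomogeneous random graphs (SIRGs), and proved local convergence to the corresponding model on a Poisson process. They assume that the connection functions converge, and that the limit, averaged over the weights, is at most $t^{-\alpha}$ at large distances $t$, for some $\alpha>d$. This forces a finite mean degree. The result also requires that no edges escape to infinite length, see Section~\ref{ssec:examples}.

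Limits with escaping edges are known for specific models. For the inhomogeneous random graphs of \cite{BJR} they are branching processes \cite[Chapter 3]{H}. Alimohammadi, I\c{s}\i k and Saberi \cite{AIS} found tree-like arrangements of lattice patches as limits of the Watts--Strogatz and Kleinberg models. These two models have dependent edges and are not SIRGs, but their limits are the closest precedent for ours.

In this paper, we first find the exact condition under which a SIRG converges to its natural infinite version. We then describe all local limits of SIRGs in dimension $d\ge2$, with no decay, moment, continuity or convergence assumption. The mechanism is that long edges always become independent of the local geometry, whatever structure they have among themselves.

\paragraph{Organization of the paper.} The remainder of this section contains the definitions and the four main theorems. Section~\ref{sec:discussion} gives examples, counterexamples, and consequences for degrees and clustering. The theorems are proved in Section~\ref{sec:proofs}.

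\subsection{Rooted graphs and local convergence}

For a vertex $v$ of a graph $G$, let $B^G_v(K)$ be the subgraph induced by the vertices within graph distance $K$ of $v$, rooted at $v$. We write $|B^G_v(K)|$ for its number of vertices. Connected locally finite rooted graphs converge in the \emph{local topology} if, for each $K$, their $K$-balls are eventually isomorphic to that of the limit. If the vertices carry marks in a Polish space, the marks must also converge along suitable isomorphisms. See \cite[Chapter 2]{H} for background. Throughout, $U,U'$ are uniform on $[n]$, and independent of each other and of everything else.

\begin{definition}[Local convergence and local tightness]
Random, possibly marked, graphs $G_n$ on $[n]$ converge \emph{locally weakly} to a deterministic law $\nu$ if $\e f(G_n,U)\to\int f\,d\nu$ for all bounded continuous $f$. They converge \emph{locally in probability} if $\frac1n\sum_i f(G_n,i)\plim\int f\,d\nu$ for all such $f$. They are \emph{locally tight} if $|B^{G_n}_U(K)|$ is tight for every $K$.
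\end{definition}

For unmarked graphs, local tightness holds exactly when every subsequence has a further subsequence that converges locally weakly.

\subsection{Model description and assumptions}

Let $I=[-\frac12,\frac12]^d$ and $I_n=n^{1/d}I$. Let $X_1,\dots,X_n$ be i.i.d.\ uniform on $I$, and place vertex $i$ at $Y_i=n^{1/d}X_i$. All distances are Euclidean and are measured in $I_n$. The \emph{environment} consists of real weights $W_1,\dots,W_n$ and an array of measurable functions $p_{ij}=p_{ji}\colon\R_+\to[0,1]$, with $p_{ii}=0$. It depends on $n$, may be random, and is independent of the locations. With further independent uniform variables $\xi_{ij}=\xi_{ji}$ on $[0,1]$, the graph $\G_n$ contains the edge $\{i,j\}$ when
\[
\xi_{ij}<p_{ij}(\|Y_i-Y_j\|).
\]
A \emph{connection function} is a measurable map $\R_+\times\R^2\to[0,1]$ that is symmetric in its last two arguments. The SIRGs of \cite{HHM} are the case $p_{ij}(t)=\kappa_n(t,W_i,W_j)$, for deterministic connection functions $\kappa_n$. Every deterministic array has this form if the weights are distinct and deterministic.

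Given a connection function $\kappa$ and a weight variable $W$, the \emph{infinite SIRG} $\G_\infty(\kappa)$ is built on a unit-rate Poisson process on $\R^d$ with a root added at the origin. The weights are i.i.d.\ copies of $W$, and two vertices at distance $t$ with weights $x,y$ are joined with probability $\kappa(t,x,y)$, independently. Given its weight $w$, the root has a Poisson degree with mean
\begin{equation}\label{eq:Lambda}
\Lambda(w):=\int_{\R^d}\e\,\kappa(\|z\|,w,W)\,dz.
\end{equation}
Thus $\G_\infty(\kappa)$ is a.s.\ locally finite if and only if $\Lambda(W)<\infty$ a.s.

\begin{assumption}[Convergence at bounded distances]\label{ass:conv}
There are $\kappa$ and $W$ such that
\[
\big(\chi,W_U,W_{U'},p_{UU'}(\chi)\big)\dlim\big(\chi,W,W',\kappa(\chi,W,W')\big),
\]
where $W'$ is an independent copy of $W$, and $\chi$ is an independent standard exponential variable.
\end{assumption}

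By Skorokhod's representation and Fubini's theorem, this follows from \cite[Assumptions 1.7 and 1.8(1)]{HHM}. These ask that the empirical weight distribution converges in probability, and that $\kappa_n(t,x_n,y_n)\to\kappa(t,x,y)$ for a.e.\ $t$ whenever $x_n\to x$ and $y_n\to y$. Assumption~\ref{ass:conv} also holds for i.i.d.\ copies of $W$ and any fixed measurable $\kappa$. By a second moment computation, it implies that the empirical weight distribution converges in probability.

\begin{assumption}[Geometry]\label{ass:geom}
Either $d\ge2$, or all the functions $p_{ij}$ are non-increasing.
\end{assumption}

\subsection{Statement of main results}

For $0\le R<R'\le\infty$, let $e_n(R,R')$ be the probability that $U$ has an edge with length in $(R,R']$. Given the environment, $U$ and $Y_U$, the number of such edges is a sum of independent indicators, with mean
\[
\Lambda_n(R,R'):=\frac1n\sum_j\int_{I_n}p_{Uj}(\|y-Y_U\|)\ind{R<\|y-Y_U\|\le R'}\,dy.
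\]
Consequently,
\begin{equation}\label{eq:en}
\e\big[1-e^{-\Lambda_n(R,R')}\big]\le e_n(R,R')\le\e[1\wedge\Lambda_n(R,R')]\le2\,\e\big[1-e^{-\Lambda_n(R,R')}\big].
\end{equation}

\begin{theorem}[Criterion for convergence to the infinite SIRG]\label{thm:criterion}
Let $d\ge1$. Under Assumption~\ref{ass:conv}, the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda(W)<\infty$ a.s., and $\G_n$ converges locally in probability to $\G_\infty(\kappa)$;
\item[(b)] $\Lambda(W)<\infty$ a.s., and $\G_n$ converges locally weakly to $\G_\infty(\kappa)$;
\item[(c)] $\Lambda(W)<\infty$ a.s., and $\pr(U\text{ is isolated in }\G_n)\to\e\,e^{-\Lambda(W)}$;
\item[(d)] $\lim_{R\to\infty}\limsup_{n\to\infty}\e[1\wedge\Lambda_n(R,\infty)]=0$.
\end{itemize}
\end{theorem}

When (d) fails, we separate the escaping edges from the others.

\begin{definition}[Cutoffs and long edges]
A deterministic sequence $L_n\to\infty$ in $(0,\infty]$ is a \emph{cutoff} if $\lim_{R\to\infty}\limsup_{n\to\infty}e_n(R,L_n)=0$. Edges longer than $L_n$ are \emph{long}, and the others are \emph{short}. We write $\Hn$ for the graph of long edges on $[n]$, where vertex $i$ has the mark $(W_i,X_i)$.
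\end{definition}

Every locally tight sequence has a cutoff along a subsequence (Lemma~\ref{lem:small}). The next construction is a random, marked version of the free product of graphs, see e.g.\ \cite{CTW}.

\begin{definition}[Free product]\label{def:free}
Let $\nu$ be the law of a rooted graph whose vertices $a$ have marks $(w_a,u_a)\in\R\times I$. Assume that the mark of the root is distributed as $(W,X)$, with $X$ uniform on $I$ and independent of $W$. Let $\nu_u$ be the conditional law given that the root has location mark $u$. Start from a sample of $\nu$, and call all its vertices \emph{anchors}. Recursively and independently, for each anchor $a$:
\begin{itemize}
\item[1.] Take a new copy of $\R^d$, with $a$ at its origin and a unit-rate Poisson process of new vertices. Together with $a$, these form the \emph{patch} of $a$.
\item[2.] Identify each new vertex with the root of an independent sample of $\nu_{u_a}$. The non-root vertices of these samples become anchors.
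\end{itemize}
Finally, join pairs in a common patch independently, with probability given by $\kappa$ applied to their distance and weights. The component of the original root is the \emph{free product} of $\G_\infty(\kappa)$ and $\nu$, written $\kappa*\nu$.
\end{definition}

For every $\nu$ below, a set of marks that is null for the root a.s.\ contains the mark of no vertex. For local limits, this follows from unimodularity \cite[Lemma 2.3]{AL}. Hence $\kappa*\nu$ is well defined, each patch is a copy of $\G_\infty(\kappa)$ with a prescribed root weight, and $\kappa*\nu$ is locally finite if $\Lambda(W)<\infty$ a.s.

\begin{theorem}[Convergence to the free product]\label{thm:free}
Let Assumptions~\ref{ass:conv} and~\ref{ass:geom} hold, and let $L_n$ be a cutoff. If $\Hn$ converges locally in probability to $\nu$, then $\Lambda(W)<\infty$ a.s., and $\G_n$ converges locally in probability to $\kappa*\nu$.
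\end{theorem}

Our main result says that nothing else can happen, even without Assumption~\ref{ass:conv}.

\begin{theorem}[Local limits for arbitrary edge probabilities]\label{thm:all}
Let the environment be deterministic, let Assumption~\ref{ass:geom} hold, and let $\G_n$ be locally tight. Then every subsequence has a further subsequence along which one can choose a cutoff, new weights for the vertices, and $\kappa$, $W$, $\nu$, such that, locally in probability,
\begin{itemize}
\item[1.] the graph of short edges converges to $\G_\infty(\kappa)$;
\item[2.] $\Hn$, marked with the new weights, converges to $\nu$;
\item[3.] $\G_n$ converges to $\kappa*\nu$.
\end{itemize}
If condition (d) of Theorem~\ref{thm:criterion} holds, the last limit is $\G_\infty(\kappa)$.
\end{theorem}

The new weights serve only as marks, and the graph $\G_n$ is not changed. They are needed because $p_{ij}$ may oscillate as a function of the original weights. For SIRGs with independent random weights, local weak convergence implies local convergence in probability (Corollary~\ref{cor:conc}). Along a subsequence it then holds conditionally on almost every realization of the weights, so Theorem~\ref{thm:all} describes these limits as well.

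In general, any local limit of finite graphs can occur as $\nu$. For the usual models, however, $\nu$ is explicit. Call a function of $(t,x,y)$ \emph{monotone} if it is non-increasing in $t$, and symmetric and non-decreasing in $x,y$. A SIRG is \emph{monotone} if its weights are i.i.d.\ and each $\kappa_n$ is monotone. After a quantile transformation, its weights are uniform on $(0,1)$, and we take $W$ to be uniform as well.

Let $\kappa$ be a monotone connection function, let $c(x,y)\ge0$ be symmetric and non-decreasing, and let $b(t,x,y)\ge0$, defined for $t>0$, be monotone. Let $\nu_{c,b}$ be the law of the branching tree whose root has a uniform mark in $(0,1)\times I$, and in which the children of a vertex with mark $(x,u)$ form a Poisson process with intensity
\begin{equation}\label{eq:A}
\A\big((x,u),dy\,du'\big):=c(x,y)\,dy\,\delta_u(du')+b(\|u-u'\|,x,y)\,dy\,du'.
\end{equation}
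We call $(\kappa,c,b)$ \emph{admissible} if $\Lambda(x)$ and the total mass $\A1(x,u)$ are finite for a.e.\ $(x,u)$.

\begin{theorem}[Local limits of monotone SIRGs]\label{thm:monotone}
Let $d\ge1$. The subsequential local weak limits of monotone SIRGs are exactly the graphs $\kappa*\nu_{c,b}$ with $(\kappa,c,b)$ admissible. The convergence always holds locally in probability.
\end{theorem}

Here $\kappa$ describes edges of bounded length, $b$ those of length of order $n^{1/d}$, and $c$ those on all scales in between.

\section{Consequences and discussion}\label{sec:discussion}

We write $\B_r$ for the closed ball of radius $r$ around the origin of $\R^d$, and $|\B_r|$ for its volume.

\subsection{Examples}\label{ssec:examples}

\subsubsection{Fixed connection functions}

\begin{corollary}[Local finiteness is the only condition]\label{cor:fixed}
Let the weights be i.i.d.\ copies of $W$, and let $\kappa_n=\kappa$ be any connection function. If $\Lambda(W)<\infty$ a.s., then $\G_n$ converges locally in probability to $\G_\infty(\kappa)$. Otherwise, no subsequence has a local weak limit.
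\end{corollary}

For instance, take $\pr(W>w)=w^{-\beta}$ for $w\ge1$, and the connection function
\[
\kappa(t,x,y)=1\wedge\big((x\vee y)(x\wedge y)^\sigma t^{-d}\big)^{a},\qquad a>1,\ \sigma\ge0,
\]
of kernel-based spatial random graphs \cite{JKM}. Then $\Lambda(w)$ is a constant multiple of $\e[(w\vee W)(w\wedge W)^\sigma]$, so a local limit exists if and only if $\beta>1$. This includes the range $\sigma\ge2\beta-1$, where the mean degree is infinite and \cite{HHM} does not apply.

\subsubsection{Escaping edges}

Let all weights equal $1$, and let $\kappa_n(t)=\ind{t\le1}+n^{-1}\ind{t>1}$. The limit $\kappa(t)=\ind{t\le1}$ has compact support. Yet $U$ is isolated with probability tending to $e^{-|\B_1|-1}$, so the local limit is not $\G_\infty(\kappa)$. By Theorem~\ref{thm:free}, it is the free product with a Poisson$(1)$ Galton--Watson tree.

A tail bound on $\kappa$ alone, as in the arXiv version of \cite{HHM}, is therefore not sufficient. Uniformity in $n$ is used implicitly there when Fatou's lemma is applied in the proof of Lemma~3.3. The uniform bound $\e\,p_{UU'}(t)\le t^{-\alpha}$ for $t>t_0$, with $\alpha>d$, implies (d). So Theorem~\ref{thm:criterion} contains the result of \cite{HHM} in this form.

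All three kernels of Theorem~\ref{thm:monotone} occur in the family
\[
\kappa_n(t,x,y)=1\wedge\frac{xy}{Z_n(1\vee t)^{\alpha}},\qquad Z_n=\int_{\B_{n^{1/d}}}(1\vee\|z\|)^{-\alpha}dz.
\]
Only $\kappa$ is non-zero when $\alpha>d$, only $c$ when $\alpha=d$, and only $b$ when $0\le\alpha<d$. This parallels the three regimes of the Kleinberg model found in \cite{AIS}.

Without monotonicity in the weights, $\nu$ need not be a tree. Take any locally convergent sequence of deterministic graphs $H'_n$ on $[n]$. Put $p_{ij}\equiv1$ on its edges, and $p_{ij}(t)=\ind{t\le1}$ otherwise. Then $L_n=\log n$ is a cutoff, and $\nu$ is the limit of $H'_n$, with i.i.d.\ uniform location marks.

\subsubsection{Dimension one}

Assumption~\ref{ass:geom} cannot be dropped from Theorems~\ref{thm:free} and~\ref{thm:all}. Let $d=1$ and
\[
p_{ij}(t)=\ind{t\le1}+\ind{|t-\sqrt n|\le1}.
\]
The expected number of paths of length $K$ from $U$ is at most $6^K$, so $\G_n$ is locally tight. For any cutoff, the short edges converge to $\G_\infty(\ind{t\le1})$, and $\Hn$ is triangle-free for large $n$. In the free product, the root would thus lie in a triangle with the same probability as in $\G_\infty(\ind{t\le1})$. But with probability bounded away from zero, $U$ has exactly one short neighbour, and shares a long neighbour with it. So $U$ lies in a triangle with strictly larger limiting probability. We do not classify the limits of such non-monotone one-dimensional models.

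\subsection{Consequences of local convergence: Degrees and clustering}

The degree distribution and the average local clustering coefficient converge under local convergence in probability \cite[Chapter 2]{H}. If the root of $\kappa*\nu$ has weight $w$, its degree is its degree under $\nu$ plus a conditionally independent Poisson$(\Lambda(w))$ variable. Every cycle of $\kappa*\nu$ lies in one patch or in one sample of $\nu$.

For monotone SIRGs, every local limit therefore has a mixed Poisson degree, with parameter $\Lambda(W)+\A1(W,X)$. If $\kappa=0$ a.e., the limit is a tree. Otherwise, by monotonicity, the root lies in a triangle with positive probability, and the limiting clustering coefficient is positive.

\section{Proofs}\label{sec:proofs}

Section~\ref{ssec:strategy} states two key propositions, which are proved in Sections~\ref{ssec:mixed}--\ref{ssec:finite}. The main theorems follow in Sections~\ref{ssec:main}--\ref{ssec:monotone}.

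\subsection{Notation and general proof strategy}\label{ssec:strategy}

We write whp for ``with probability tending to one''. A superscript $R$ denotes truncation, so that $p^R_{ij}(t)=p_{ij}(t)\ind{t\le R}$, and similarly for $\kappa^R$. The function \eqref{eq:Lambda} for $\kappa^R$ is $\Lambda^R$. An array or a connection function has \emph{range $R$} if it vanishes for $t>R$. For connection functions, ``a.e.'' refers to Lebesgue measure times the law of $(W,W')$. If the $\kappa_m$ have a common range $R$, then
\begin{equation}\label{eq:cont}
\kappa_m\to\kappa\ \text{ a.e.}\quad\Longrightarrow\quad\kappa_m*\nu\dlim\kappa*\nu.
\end{equation}
Indeed, the $K$-ball depends only on the finitely many pairs in the $K$-ball of $\ind{t\le R}*\nu$, and these a.s.\ avoid the exceptional null set.

Fix $L_n\to\infty$ and the corresponding graph $\Hn$. Let $\mathbb D^r_n$ be the graph of all \emph{close pairs}, that is, pairs at distance at most $r$, and let $\Q^r_n=\Hn\cup\mathbb D^r_n$. We take $n$ so large that $L_n$ exceeds all fixed radii in use. A cycle of $\Q^r_n$ is \emph{mixed} if it contains both a long edge and a close pair. The key property is that
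\begin{equation}\label{eq:NM}
\text{for all $r$ and $\ell$, whp $B^{\Q^r_n}_U(\ell)$ contains no mixed cycle.}
\end{equation}

\begin{proposition}[Absence of mixed cycles]\label{prop:mixed}
If $\G_n$ is locally tight and Assumption~\ref{ass:geom} holds, then \eqref{eq:NM} holds.
\end{proposition}

For an array $s$ of range $R$, let $\Hn[s]$ be the union of $\Hn$ and the pairs with $\xi_{ij}<s_{ij}(\|Y_i-Y_j\|)$. A connection function is identified with the array obtained by inserting the weights. Both $\Hn$ and $\Hn[s]$ are again instances of our model.

\begin{proposition}[Free products of finite range]\label{prop:finite}
Suppose that $\Hn$ converges locally in probability to $\nu$, and that \eqref{eq:NM} holds. Let $s$ be an array of range $R$, determined by the environment, that satisfies Assumption~\ref{ass:conv} with limit $\kappa$. Then $\Hn[s]$ converges locally in probability to $\kappa*\nu$.
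\end{proposition}

The difficulty is that the long edges depend on the same locations as the short ones, and have no prescribed structure. We show that a vertex moved to a given place sees, through its long edges, something whose average is nearly deterministic. The Efron--Stein inequality reduces this to \eqref{eq:NM}. Mecke's characterization of the Poisson process \cite[Theorem 4.1]{LP} then identifies the patches. For Theorem~\ref{thm:all} we add a cut norm argument, adapted from the theory of graphons \cite{FK,LS}.

\subsection{Tightness and proof of Proposition~\ref{prop:mixed}}\label{ssec:mixed}

Part (i) of the next lemma replaces the path counting of \cite{HHM}. It says that, in a locally tight graph, a property that is likely for $U$ is likely to hold for all vertices near $U$.

\begin{lemma}[Small sets and tightness]\label{lem:small}
\hfill
\begin{itemize}
\item[(i)] For any random graph $G$ on $[n]$ and random set $A\subset[n]$,
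\[
\pr\big(B^G_U(K)\cap A\ne\varnothing\big)\le\pr\big(|B^G_U(2K)|>M\big)+M\,\pr(U\in A).
\]
\item[(ii)] If $\Hn$ is locally tight, then so is $\Q^r_n$. If moreover $L_n$ is a cutoff, then so is $\G_n$.
\item[(iii)] If $\G_n$ is locally tight, then a cutoff exists along a subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $a\in B^G_v(K)$ and $|B^G_v(2K)|\le M$, then $|B^G_a(K)|\le M$. So each $a\in A$ accounts for at most $M$ such vertices $v$.

(ii) The graph $\mathbb D^r_n$ is locally tight, since its $K$-balls lie in Euclidean balls of radius $Kr$. Let $G$ be $\Q^r_n$ or $\G_n$. Given $\eps>0$, for a suitable $R$ and large $n$, all $G$-neighbours of $U$ are neighbours in $\Hn$ or $\mathbb D^R_n$, with probability at least $1-\eps$. Assume inductively that $|B^G_U(K)|$ is tight, and apply (i) in $\Hn$ and in $\mathbb D^R_n$ to $A=\{a:|B^G_a(K)|>M'\}$. For large $M,M'$, with probability at least $1-2\eps$, the ball $B^G_U(1)$ has at most $M$ vertices and misses $A$. In that case $|B^G_U(K+1)|\le MM'$.

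(iii) Pass to a subsequence along which $e_n(R,R')\to e(R,R')$ for all integers $R<R'$, and put $e(R)=\sup_{R'}e(R,R')$. Suppose that $e(R)>\delta>0$ for all $R$. Then, for any $m$ and large $n$, there are $m$ disjoint intervals, each containing the length of an edge at $U$ with probability at least $\delta$. So $U$ has degree at least $\delta m/2$ with probability at least $\delta/2$, contradicting tightness. Hence $e(R)\downarrow0$, and integers $L_n$ that grow slowly enough form a cutoff.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
Let
\[
\lambda(i,y)=\frac1n\sum_j\int_{I_n}p_{ij}(\|y-y'\|)\,dy',
\]
and call $i$ \emph{light} if $\lambda(i,Y_i)\le M$. Since $\lambda(U,Y_U)=\Lambda_n(0,\infty)$, Chebyshev's inequality gives
\begin{equation}\label{eq:light}
\pr(\Lambda_n(0,\infty)>M)\le\pr(\deg U>M/2)+4/M.
\end{equation}
Put $q_n=\min(L_n/2,n^{1/(2d)})$ and $N_n=\lfloor q_n/(8r)\rfloor\to\infty$. We claim that, for large $n$, all $i$ and $y$, and all $y_0\in I_n$ at distance at least $q_n$ from $\partial I_n$,
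\begin{equation}\label{eq:spread}
\frac1n\sum_j\int_{y_0+\B_r}p_{ij}(\|y-y'\|)\ind{\|y-y'\|>L_n}\,dy'\le\frac{\lambda(i,y)}{N_n}.
\end{equation}
The left side vanishes unless $\|y-y_0\|\ge q_n$. If $d\ge2$, rotate the ball $y_0+\B_r$ about $y$, so that its centre travels arc lengths $4r,8r,\dots,4rN_n$ along a circle centred at $y$. The resulting balls are disjoint, lie in $I_n$, and carry the same integral of $p_{ij}(\|y-\cdot\|)$. If $d=1$, translate the ball towards $y$ by the same amounts; by monotonicity this does not decrease the integral. This proves \eqref{eq:spread}.

Fix $m$. Call $x_0$ \emph{returning} if $\Q^r_n$ has a self-avoiding path $x_0,\dots,x_k$, with $k\le m$, whose last edge is long and for which $\|Y_{x_k}-Y_{x_0}\|\le r$. Consider such paths from $U$ with only light vertices, and with $Y_U$ at distance at least $q_n$ from $\partial I_n$. Condition on the environment, and sum and integrate over $x_k,x_{k-1},\dots,x_1$ in this order. By \eqref{eq:spread}, the expected number of these paths is at most
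\[
\sum_{k\le m}(M+|\B_r|)^{k-1}M/N_n\to0.
\]
By \eqref{eq:light} and Lemma~\ref{lem:small}, all vertices within $\Q^r_n$-distance $m$ of $U$ are light, with probability close to one when $M$ is large. Hence whp $U$ is not returning. By Lemma~\ref{lem:small} again, whp no vertex of $B^{\Q^r_n}_U(\ell)$ is returning.

A mixed cycle of length at most $m$ has a long edge followed by a close pair, and so contains a returning vertex. Since $m$ is arbitrary and the size of the ball is tight, \eqref{eq:NM} follows.
\end{proof}

\subsection{Views and their concentration}\label{ssec:views}

In this section the environment is deterministic, unless stated otherwise. We write $\omega=((Y_i),(\xi_{ij}))$. The configuration $\omega-j$ is obtained by deleting vertex $j$, and $\omega^{j\to y}$ by moving it to $y\in\R^d$.

In a subgraph of $\Q^r_n$, consider the components formed by its long edges, and those formed by its close pairs, including singletons. A sequence of vertices is \emph{alternating} if consecutive terms are distinct and lie in a common component, and the two kinds of component alternate. We regard the kinds as part of the sequence.

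\begin{lemma}[Tree structure]\label{lem:tree}
In a subgraph of $\Q^r_n$ without mixed cycles, two vertices are joined by at most one alternating sequence.
\end{lemma}

\begin{proof}
Form a bipartite multigraph on the components, in which each vertex of the subgraph is an edge joining its two components. Alternating sequences are non-backtracking walks there, so it suffices to exclude cycles. Given a cycle, choose in each of its components a path between the two vertices through which the cycle enters and leaves. These paths form a closed trail, which contains a cycle of the subgraph. This cycle is not mixed, so it lies in one component, and hence in one of the paths. That is impossible.
\end{proof}

Fix $K$ and $r$. List the vertices of $B^{\Hn}_v(K)$ as $v_0=v$ and $v_1<\dots<v_l$. Let $\zeta(v)$ be this ball, recorded as a graph on $\{0,\dots,l\}$ with marks $(W_{v_a},X_{v_a})\in\R\times\R^d$. Define the \emph{views} from $v$ by $V_0(v)=\zeta(v)$ and
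\[
V^+_{k+1}(v)=\big(\zeta(v),\eta_k(v)\big),\qquad
\eta_k(v)=\sum_{a=0}^l\sum_{j\ne v_a}\ind{\|Y_j-Y_{v_a}\|\le r}\,\delta_{(a,\,Y_j-Y_{v_a},\,V_k(j))},
\]
where $V_{k+1}(v)$ is $V^+_{k+1}(v)$ without the atoms that have $a=0$. With the weak topology on finite counting measures, views take values in Polish spaces.

The \emph{support} of a view or a ball is the set of vertices occurring in it. The support of a view lies in a $\Q^r_n$-ball of fixed radius. Deleting a vertex outside the support changes neither the view nor its support. By Lemma~\ref{lem:tree}, no vertex occurs twice in a view from $v$ if a large enough $\Q^r_n$-ball around $v$ has no mixed cycle.

Let $\theta,\theta'$ be i.i.d.\ indices, independent of $\omega$. Suppose that $\theta$ specifies a vertex $j$, possibly a new location for $j$, and a $[0,1]$-valued function $f_\theta$ of $V_k(j)$, or of the marked ball $B^{\G_n}_j(K)$, computed after the move. Let $T_\theta$ be the corresponding support.

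\begin{lemma}[Variance bound]\label{lem:var}
For every $M$ there is a constant $C=C(M,K,k)$ such that
\[
\e\big|\e[f_\theta\mid\omega]-\e f_\theta\big|\le2\,\pr(|T_\theta|>M)+\big(C\,\pr(T_\theta\cap T_{\theta'}\ne\varnothing)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\bar f_\theta=f_\theta\ind{|T_\theta|\le M}$, set to $0$ if $j$ is deleted. Call a vertex or an edge of $\G_n$ \emph{pivotal} for $\theta$ if deleting it changes $\bar f_\theta$. Pivotal items lie within $T_\theta$, and there are at most $C$ of them. This is clear if $|T_\theta|\le M$. Otherwise, choose $M+1$ vertices of $T_\theta$, and for each a walk of bounded length from $j$ that witnesses its membership. Deleting an item off these walks leaves $|T_\theta|>M$, so such an item is not pivotal.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that a function $F$ of independent coordinates has $\mathrm{Var}\,F\le\sum_x\e(F-F_x)^2$, whenever $F_x$ does not depend on coordinate $x$. Take $F=\e[\bar f_\theta\mid\omega]$, and let $F_x$ be its value after deleting the vertex or edge $x$. Then $|F-F_x|\le\pr(x\text{ is pivotal for }\theta\mid\omega)$. Thus $\mathrm{Var}\,F$ is at most the expected number of items that are pivotal for both $\theta$ and $\theta'$, which is at most $C\,\pr(T_\theta\cap T_{\theta'}\ne\varnothing)$.
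\end{proof}

\begin{corollary}[Weak convergence suffices]\label{cor:conc}
For deterministic environments, and for SIRGs with independent weights, local weak convergence implies local convergence in probability, with or without marks.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:var} with $\theta=U$. The $K$-balls around $U$ and $U'$ meet with probability $\e|B^{\G_n}_U(2K)|/n$, which tends to $0$ by tightness. For independent weights, use $(Y_i,W_i)$ as the coordinate of vertex $i$ in the proof of the lemma.
\end{proof}

For the rest of this section, assume that $\Hn$ is locally tight and that \eqref{eq:NM} holds. Let $J_1,J_2$ be uniform on $[n]$, and $\Y$ uniform on $I_n$. Let $Z_1,Z_2$ be bounded random vectors with fixed laws, where $Z_2$ has a bounded density. All of these are independent, and independent of $\omega$. Let $\omega^i$ be $\omega$ with $J_i$ moved to $\Y+Z_i$, and let $\omega^{12}$ be the result of both moves. Note that $(\omega^i,J_i)$ is within total variation distance $o(1)$ of $(\omega,U)$.

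Fix $\ell$ and a constant $\rho\ge\|Z_1-Z_2\|$. The \emph{outer ball} of $v$ is its $\ell$-ball in $\Q^\rho_n$ after removal of the close pairs that contain $v$.

\begin{lemma}[Moving two vertices to the same place]\label{lem:plant}
The following hold whp. In $\omega^i$ and in $\omega^{12}$, a $\Q^\rho_n$-ball of any fixed radius around $J_i$ has no mixed cycle. The outer ball of $J_i$ is the same in $\omega^i$ and in $\omega^{12}$. The outer balls of $J_1$ and $J_2$ in $\omega^{12}$ are disjoint. The last two statements also hold for the views $V_k(J_i)$ and their supports.
\end{lemma}

\begin{proof}
Whp $J_1\ne J_2$ and both new locations lie in $I_n$. Their joint density at $(y,y')$ is at most $Cn^{-1}\ind{\|y-y'\|\le\rho}$. Let $D$ be the degree of $U$ in $\mathbb D^\rho_n$, which has a bounded second moment. For any event $E$,
\[
\pr\big((\omega^{12},J_i)\in E\big)\le o(1)+C\,\e\big[D\,\ind{(\omega,U)\in E}\big]\le o(1)+C'\,\pr\big((\omega,U)\in E\big)^{1/2}.
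\]
So the first statement follows from \eqref{eq:NM}.

In $\omega^{12}$, a vertex in the outer ball of $J_1$ is reached from $J_1$ by an alternating sequence that is trivial or starts with a long step. A vertex in the outer ball of $J_2$ is reached by one that starts with the close step $J_1,J_2$. By Lemma~\ref{lem:tree}, the outer balls are disjoint. In particular, that of $J_1$ does not contain $J_2$. Whp it does not contain $J_2$ in $\omega^1$ either, since there it has tight size and is independent of $J_2$. As $\omega^1-J_2=\omega^{12}-J_2$, it is the same in both configurations. The same argument applies to $J_2$.

For views, take $\rho\ge r$ and $\ell$ large. Since $J_i$ occurs only once in $V_k(J_i)$, the support lies in the outer ball.
\end{proof}

\begin{lemma}[The average view from a moved vertex]\label{lem:intensity}
Suppose that $V_k(U)$ converges in distribution to $\pi_k$. Let $\pi_k(\cdot\mid u)$ be the conditional law given the location mark of the root. For a continuous function $g$ with values in $[0,1]$, put
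\[
\Gamma_n(y)=\frac1n\sum_j\int_{\B_r}g\big(z,V_k(j;\omega^{j\to y+z})\big)\,dz,\qquad
\gamma(u)=\int_{\B_r}\int g(z,V)\,\pi_k(dV\mid u)\,dz.
\]
Then $\Gamma_n(Y_U)-\gamma(X_U)\plim0$.
\end{lemma}

\begin{proof}
\emph{An independent location.} Apply Lemma~\ref{lem:plant} with $Z_1=0$ and $Z_2$ uniform on $\B_r$. The view from $J_2$ is whp the same in $\omega^{12}$ and $\omega^2$, so $\e|\Gamma_n(\Y;\omega^1)-\Gamma_n(\Y;\omega)|\to0$. Since $(\omega^1,J_1)$ has the law of $(\omega,U)$, it suffices to show that $\Gamma_n(\Y;\omega)-\gamma(n^{-1/d}\Y)\plim0$.

\emph{Concentration.} Given $\Y$, apply Lemma~\ref{lem:var} with $\theta=(J_1,Z_1)$ and $\theta'=(J_2,Z_2)$, where now both $Z_i$ are uniform on $\B_r$. The supports have tight size, and are whp disjoint by Lemma~\ref{lem:plant}. Averaging over $\Y$ gives $\e|\Gamma_n(\Y)-\e[\Gamma_n(\Y)\mid\Y]|\to0$.

\emph{The mean.} Let $\psi_n(z,u)=\e[g(z,V_k(U))\mid X_U=u]$ and $\psi(z,u)=\int g(z,V)\,\pi_k(dV\mid u)$. For $y\in I_n$ at distance more than $r$ from $\partial I_n$,
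\[
\e\,\Gamma_n(y)=\int_{\B_r}\psi_n\big(z,n^{-1/d}(y+z)\big)\,dz.
\]
By dominated convergence and continuity of translations in $L^1$, it remains to show that $\psi_n(z,\cdot)\to\psi(z,\cdot)$ in $L^1(I)$ for each $z$.

Identify $I$ with the torus, and shift all the $X_i$ by $h$, where $\|h\|\le\delta$. This preserves the law of $\omega$. Suppose that, both before and after the shift, the support of $V_k(U)$ contains no vertex with $X_i$ within $\delta$ of $\partial I$. Then it contains no vertex that wraps around, and the only change to the view is that its location marks move by $h$. By Lemma~\ref{lem:small}, this has probability close to one for small $\delta$. Since $V_k(U)$ is tight and $g$ is continuous,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{\|h\|\le\delta}\int_I|\psi_n(z,u+h)-\psi_n(z,u)|\,du=0.
\]
So $\psi_n(z,\cdot)$ is uniformly close in $L^1$ to its convolution with a continuous probability density $\varphi$ supported near $0$. This convolution equals $\e[\varphi(u-X_U)g(z,V_k(U))]$, and converges boundedly to the convolution of $\psi(z,\cdot)$ with $\varphi$. Shrinking the support of $\varphi$ completes the proof.
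\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}\label{ssec:finite}

We first treat the case where $s=\kappa$ is a continuous connection function of range $R$. It is enough to prove convergence along a further subsequence of any subsequence. Along a suitable one, the convergence of $\Hn$ and \eqref{eq:NM} hold a.s.\ conditionally on the environment. We may thus assume that the environment is deterministic. By tightness, we may also assume that $\zeta(U)$ converges in distribution to a law $\pi_0$. This is the law of the $K$-ball under $\nu$, with some ordering of its vertices.

\paragraph{The patches are Poisson.} Suppose that $V_k(U)$ converges in distribution to $\pi_k$. We claim that $V^+_{k+1}(U)\dlim(\zeta,\eta)$, where $\zeta$ has law $\pi_0$ and, given $\zeta$ with location marks $u_0,\dots,u_l$, the process $\eta$ is Poisson with intensity
\begin{equation}\label{eq:intensity}
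\sum_{a=0}^l\delta_a\otimes\ind{z\in\B_r}dz\otimes\pi_k(dV\mid u_a).
\end{equation}
This gives the convergence of $V_{k+1}(U)$, so by induction the claim applies to every $k$.

By Lemma~\ref{lem:small}, $V^+_{k+1}(U)$ is tight. Let $(\zeta,\eta)$ be a subsequential limit. Fix $a\le l$ and $m$. Let $f,g$ be continuous with values in $[0,1]$, where $f(\zeta,\eta)$ vanishes unless $\zeta$ has $l+1$ vertices and $\eta$ has $m$ atoms. We show the Mecke equation
\begin{equation}\label{eq:mecke}
\e\sum_{(z,V):\,(a,z,V)\in\eta}g(z,V)\,f\big(\zeta,\eta-\delta_{(a,z,V)}\big)=\e\big[f(\zeta,\eta)\,\gamma(u_a)\big].
\end{equation}
The sum on the left is a bounded continuous function $\Theta(\zeta,\eta)$. Let $v_a$ and $v^j_a$ be the $a$-th vertices of $B^{\Hn}_U(K)$ in $\omega$ and in $\omega-j$, and define
\[
\Sigma=\sum_{j\ne U}f\big(V^+_{k+1}(U;\omega-j)\big)\,\ind{\|Y_j-Y_{v^j_a}\|\le r}\,g\big(Y_j-Y_{v^j_a},V_k(j;\omega)\big).
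\]
This sum is bounded. For $j\notin B^{\Hn}_U(K)$ we have $v^j_a=v_a$, and a non-zero term allows at most $m$ other vertices close to $v_a$. So there are at most $m+1$ such terms. For $j\in B^{\Hn}_U(K)$, a non-zero term requires that deleting $j$ reduces the ball to $l+1$ vertices. Then $j$ lies on one of $l+2$ fixed geodesics from $U$ to distinct vertices of the ball, which leaves at most $(l+2)K$ choices.

If there is no mixed cycle near $U$, the terms of the second kind vanish. In a term of the first kind, $j$ then occurs only once in $V^+_{k+1}(U;\omega)$, so deleting it just removes its atom. Hence whp $\Sigma=\Theta(V^+_{k+1}(U))$, and $\e\Sigma$ converges to the left side of \eqref{eq:mecke}.

Next, integrate out $Y_j$ in the $j$-th term of $\e\Sigma$. This gives
\[
\e\Sigma=\e\,\frac1n\sum_{j\ne U}f\big(V^+_{k+1}(U;\omega-j)\big)\int_{\B_r}\ind{Y_{v^j_a}+z\in I_n}\,g\big(z,V_k(j;\omega^{j\to Y_{v^j_a}+z})\big)\,dz.
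\]
We can replace $\omega-j$ by $\omega$, and $v^j_a$ by $v_a$, for all $j$ outside the support of $V^+_{k+1}(U;\omega)$, which has tight size. By Lemma~\ref{lem:small}, whp $Y_{v_a}+\B_r\subset I_n$. Therefore
\[
\e\Sigma=\e\big[f(V^+_{k+1}(U))\,\Gamma_n(Y_{v_a})\big]+o(1)=\e\big[f(V^+_{k+1}(U))\,\gamma(X_{v_a})\big]+o(1),
\]
where the last step uses Lemmas~\ref{lem:intensity} and~\ref{lem:small}(i). By Lusin's theorem, $\gamma$ agrees with a continuous function, with the same bound, outside a set of small Lebesgue measure. This set is unlikely to contain $X_{v_a}$, by Lemma~\ref{lem:small}(i), or $u_a$, whose law is absolutely continuous. This proves \eqref{eq:mecke}.

Equation \eqref{eq:mecke} determines the law of $(\zeta,\eta)$ on the event that $\eta$ has $m+1$ atoms from its law on the event that $\eta$ has $m$ atoms. The Poisson process with intensity \eqref{eq:intensity} satisfies the same linear recursion. So, given $\zeta$, the two laws are proportional, and hence equal. The claim follows.

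\paragraph{Adding the short edges.} Take $r=KR$. From a view, build a graph by gluing together its balls, and joining pairs within each patch independently according to $\kappa$. Let $\Phi$ be the probability that the $(K-1)$-ball of this graph is isomorphic to a given rooted graph $F$. Since $\kappa$ is continuous, $\Phi$ is a continuous function of the view.

A self-avoiding path of length at most $K$ from $U$ in $\Hn[\kappa]$ splits into runs of long and of short edges, and so is present in $V^+_K(U)$. These paths cover all edges of the $(K-1)$-ball. Whp no vertex occurs twice in the view, and therefore
\[
\pr\big(B^{\Hn[\kappa]}_U(K-1)\cong F\big)=\e\,\Phi(V^+_K(U))+o(1).
\]
By \eqref{eq:intensity}, the limit of $V^+_K(U)$ is the corresponding part of the construction in Definition~\ref{def:free}. Thus $\Hn[\kappa]$ converges locally weakly to $\kappa*\nu$, and in probability by Corollary~\ref{cor:conc}.

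\paragraph{General arrays.} We return to a random environment and a general $s$. Choose continuous connection functions $\kappa_m$ of range $R$ with $\kappa_m\to\kappa$ a.e. Assumption~\ref{ass:conv} gives
\begin{equation}\label{eq:L1}
\lim_{m\to\infty}\lim_{n\to\infty}\int_{\B_R}\e\big|s_{UU'}(\|z\|)-\kappa_m(\|z\|,W_U,W_{U'})\big|\,dz=0.
\end{equation}
The integral bounds the expected number of pairs at $U$ on which $\Hn[s]$ and $\Hn[\kappa_m]$ differ. Both graphs lie in $\Q^R_n$. By Lemma~\ref{lem:small}, their $K$-balls around $U$ therefore agree with probability close to one, for large $m$ and $n$. Hence their empirical frequencies of $K$-balls are close in $L^1$, and \eqref{eq:cont} completes the proof.\qed

\subsection{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:free}}\label{ssec:main}

\begin{lemma}[Removing the truncation]\label{lem:trunc}
Let $L_n$ be a cutoff. Suppose that $\Hn[p^R]$ converges locally in probability to $\kappa^R*\nu$ for every integer $R$. Then $\Lambda(W)<\infty$ a.s., and $\G_n$ converges locally in probability to $\kappa*\nu$.
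\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}(ii), $\G_n$ is locally tight. So the root degrees in $\kappa^R*\nu$ are tight in $R$. They dominate Poisson$(\Lambda^R(W))$ variables, whence $\Lambda(W)<\infty$ a.s. Thus $\kappa*\nu$ is locally finite, and $\kappa^R*\nu\dlim\kappa*\nu$. The $K$-balls of $\G_n$ and $\Hn[p^R]$ around $U$ agree, unless the former contains an endpoint of an edge with length in $(R,L_n]$. By Lemma~\ref{lem:small}(i), the probability of this tends to $0$ as $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Lemma~\ref{lem:small}(ii), $\G_n$ is locally tight, so Proposition~\ref{prop:mixed} gives \eqref{eq:NM}. Apply Proposition~\ref{prop:finite} with $s=p^R$, and then Lemma~\ref{lem:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate. If (d) holds, then $L_n=\infty$ is a cutoff, by \eqref{eq:en}. The graph $\Hn$ then has no edges, so \eqref{eq:NM} is trivial, and $\Hn$ converges locally in probability to one vertex with mark $(W,X)$. Proposition~\ref{prop:finite} and Lemma~\ref{lem:trunc} give (a).

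For (c)$\Rightarrow$(d), note first that, for fixed $R$,
\begin{equation}\label{eq:Lamconv}
\Lambda_n(0,R)\dlim\Lambda^R(W).
\end{equation}
For a fixed continuous connection function, this follows from the convergence of the empirical weight distribution. The general case follows by the approximation \eqref{eq:L1}. Next, $\pr(U\text{ is isolated})\le\e\,e^{-\Lambda_n(0,R)-\Lambda_n(R,\infty)}$. So (c) and \eqref{eq:Lamconv} give
\[
\limsup_{n\to\infty}\e\big[e^{-\Lambda_n(0,R)}\big(1-e^{-\Lambda_n(R,\infty)}\big)\big]\le\e\,e^{-\Lambda^R(W)}-\e\,e^{-\Lambda(W)}=:\delta_R,
\]
and $\delta_R\to0$ as $R\to\infty$. Splitting according to whether $\Lambda_n(0,R)\ge M$, we obtain
\[
\limsup_{n\to\infty}\e\big[1-e^{-\Lambda_n(R,\infty)}\big]\le\pr(\Lambda(W)\ge M)+e^M\delta_R.
\]
Let $R\to\infty$ and then $M\to\infty$, and use \eqref{eq:en}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
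Jensen's inequality, conditionally on $W_U$, gives $\e[1\wedge\Lambda_n(R,\infty)]\le\e[1\wedge(\Lambda-\Lambda^R)(W)]$. So (d) holds if $\Lambda(W)<\infty$ a.s. Otherwise, \eqref{eq:Lamconv} and \eqref{eq:light} show that the degree of $U$ is not tight along any subsequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{ssec:all}

In this section all arrays are deterministic. For a real-valued array $\Delta$ of range $R$, define the cut norm
\[
\|\Delta\|_\square=\sup\Big|\frac1{n^2}\sum_{i,j}\iint\Delta_{ij}(\|y-y'\|)f_i(y)g_j(y')\,dy\,dy'\Big|,
\]
where the supremum is over measurable $[0,1]$-valued functions $f_i,g_j$ that vanish outside $\B_{R+1}$.

\begin{lemma}[The cut norm controls neighbourhoods]\label{lem:cut}
Let $\Hn$ be locally tight and satisfy \eqref{eq:NM}. For all $R,K,\eps>0$ there is $C$ such that, for all sequences of arrays $s^0,s^1$ of range $R$ and all rooted graphs $F$,
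\[
\limsup_{n\to\infty}\Big|\pr\big(B^{\Hn[s^1]}_U(K)\cong F\big)-\pr\big(B^{\Hn[s^0]}_U(K)\cong F\big)\Big|\le\eps+C\limsup_{n\to\infty}\|s^1-s^0\|_\square.
\]
\end{lemma}

\begin{proof}
Put $\Delta=s^1-s^0$, $s^\alpha=s^0+\alpha\Delta$ and $\rho=R+2$. Let $\Psi$ be the number of vertices $v$ with $B^{\Hn[s^\alpha]}_v(K)\cong F$ and $|B^{\Q^\rho_n}_v(2K)|\le M$. Choose $M$ so that, for large $n$, the second condition fails at $U$ with probability at most $\eps/3$. Let $\nabla_{ij}\Psi$ be the difference between the values of $\Psi$ when the close pair $\{i,j\}$ is and is not an edge. As in Lemma~\ref{lem:small}(i), $|\nabla_{ij}\Psi|\le M$.

Use the setting of Lemma~\ref{lem:plant}, with $\ell=3K$, with $Z_1$ uniform on $\B_1$ and $Z_2$ uniform on $\B_{R+1}$. Away from $\partial I_n$, the two new locations have the constant density $(n|\B_{R+1}|)^{-1}$ on pairs in $I_n$ at distance at most $R$. Given the locations and $\Hn$, the remaining edges are independent, so differentiating gives
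\begin{align}
\frac{d}{d\alpha}\frac{\e\Psi}{n}&=\frac1{2n}\,\e\sum_{i\ne j}\Delta_{ij}(\|Y_i-Y_j\|)\nabla_{ij}\Psi\notag\\
&=\frac{|\B_{R+1}|}2\,\e\big[\Delta_{J_1J_2}(\|Z_1-Z_2\|)\,\nabla_{J_1J_2}\Psi(\omega^{12})\big]+o(1).\label{eq:russo}
\end{align}
Colour each close pair according to whether it is an edge of $\Hn[s^\alpha]$, and give long edges a third colour. Then $\nabla_{J_1J_2}\Psi(\omega^{12})$ is determined by the coloured $\ell$-ball around $J_1$ in $\Q^\rho_n$, with $J_2$ distinguished.

Let $A$ be the set of vertices within distance $2\rho$ of $\Y$ in $\omega$. The \emph{type} of $J_i$ is computed in $\omega^i$. It records which vertices of $A$ are close to $J_i$, the colours of these pairs, and the isomorphism class of the coloured outer ball of $J_i$. Given $(\omega,\Y)$, it is a function of $(J_i,Z_i)$ alone.

The expected number of $a\in A$ with $|B^{\Q^\rho_n}_a(\ell)|>M'$ is at most $|\B_{2\rho}|\,\pr(|B^{\Q^\rho_n}_U(\ell)|>M')$. So the $\ell$-neighbourhood of $A$ in $\omega$ has tight size, and whp contains neither $J_1$ nor $J_2$. Without mixed cycles, each $J_i$ is a cut vertex that separates its long edges from its close pairs. By Lemma~\ref{lem:plant}, the $\ell$-ball around $J_1$ in $\omega^{12}$ can therefore whp be read off from the following graph. Add to the coloured graph of $\omega$ two new vertices that form a close pair, join them to $A$ as their types prescribe, and attach to them disjoint copies of their outer balls. Hence whp $\nabla_{J_1J_2}\Psi(\omega^{12})$ equals a function of $(\omega,\Y)$ and the two types, bounded by $M$.

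Now discard the event that $A$ or one of the two outer balls has more than $M'$ vertices. For large $M'$, this changes \eqref{eq:russo} by at most $\eps/3$, and leaves a bounded number of types. Given $(\omega,\Y)$, each pair of types contributes at most a constant times $\|\Delta\|_\square$, by taking the $f_i$ and $g_j$ to be the indicators of these types. None of the exceptional events depends on $\alpha$, and integrating over $\alpha\in[0,1]$ proves the lemma.
\end{proof}

\begin{lemma}[Compactness of edge probabilities]\label{lem:compact}
Let Assumption~\ref{ass:geom} hold. Along a subsequence, there are weights $w_i\in[0,1]$, a variable $W$, and connection functions $\kappa_m\to\kappa$ a.e., such that each array $\kappa_m(\cdot,w_i,w_j)$ satisfies Assumption~\ref{ass:conv} with limit $\kappa_m$, and for every integer $R$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\|p^R-\kappa_m^R\|_\square=0.
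\]
\end{lemma}

\begin{proof}
\emph{Averaging over distances.} Let $p^{(m)}_{ij}$ be the average of $p_{ij}$ over dyadic intervals of length $2^{-m}$. We claim that
\begin{equation}\label{eq:average}
\sup_n\big\|(p-p^{(m)})^R\big\|_\square\to0\qquad(m\to\infty).
\end{equation}
For non-increasing $p_{ij}$ this holds because $\int_0^R|p_{ij}-p^{(m)}_{ij}|\,dt\le2^{-m}$. Let $d\ge2$. For $f,g$ as in the definition of the cut norm, the image of $f(y)g(y')\,dy\,dy'$ under $\|y-y'\|$ has density
\[
\varrho_{f,g}(t)=\int_{\R^d}\overline{\hat f(k)}\,\hat g(k)\,t^{d-1}\phi(t\|k\|)\,dk,
\]
by Plancherel's theorem. Here $\phi(\|k\|)$ is the Fourier transform of the surface measure of the unit sphere. As $d\ge2$, the continuous function $\phi$ vanishes at infinity, and $t^{d-1}$ vanishes at $0$. So the functions $t\mapsto t^{d-1}\phi(t\|k\|)$, $k\in\R^d$, are equicontinuous on $[0,R]$. Since $\int|\hat f\hat g|\le|\B_{R+1}|$, so are the $\varrho_{f,g}$. Now \eqref{eq:average} follows, because $p_{ij}-p^{(m)}_{ij}$ is bounded by $1$ and has mean zero on each dyadic interval of length $2^{-m}$.

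\emph{Averaging over vertices.} We follow the proof of compactness for graphons in \cite{LS}. For a matrix, use the norm $\max_{f,g\in[0,1]^n}n^{-2}|\sum a_{ij}f_ig_j|$. By the weak regularity lemma \cite{FK}, a symmetric $[0,1]$-valued matrix is within $\eps$ of its block average over some partition of $[n]$ into at most $C(\eps)$ classes. Refining the partition at most doubles this error. So there are nested partitions, where step $m$ splits each class into $d_m$ possibly empty classes, with $d_m$ independent of $n$, such that each of the finitely many matrices $p^{(m)}(t)$, $t\le m$, is within $1/m$ of its block average at level $m$.

Let $w_i\in S=\prod_m[d_m]$ be the sequence of classes of vertex $i$, and embed the compact space $S$ homeomorphically in $[0,1]$. Along a subsequence, the empirical law of the $w_i$ converges to a law $\mu$, which we take as the law of $W$. We may also assume that
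\[
n^{-2}\sum_{i,j}p_{ij}(t)\,dt\otimes\delta_{w_i}\otimes\delta_{w_j}
\]
converges vaguely. Its limit is dominated by $dt\otimes\mu\otimes\mu$, and we let $\kappa$ be its density. Let $\kappa_m$ be the average of $\kappa$ over products of a dyadic interval of length $2^{-m}$ and two cylinders of level $m$. By martingale convergence, $\kappa_m\to\kappa$ a.e.

Cylinders are open and closed in $S$, so $\kappa_m(\cdot,w_i,w_j)$ satisfies Assumption~\ref{ass:conv}. For the same reason, the block averages of $p^{(m)}$ converge to $\kappa_m$ on blocks of positive measure. The other blocks contain $o(n^2)$ pairs. Hence $\limsup_n\|(p^{(m)}-\kappa_m)^R\|_\square\le|\B_{R+1}|^2/m$ for $m\ge R$. Together with \eqref{eq:average}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Pass to a subsequence along which a cutoff exists and Lemma~\ref{lem:compact} applies. If (d) holds, take $L_n=\infty$. With the new weights, $\Hn$ is locally tight and has marks in a compact set. Along a further subsequence it converges locally weakly to some $\nu$, and hence in probability, by Corollary~\ref{cor:conc}. Proposition~\ref{prop:mixed} gives \eqref{eq:NM}.

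By Proposition~\ref{prop:finite}, $\Hn[\kappa^R_m]$ converges to $\kappa^R_m*\nu$. Letting $m\to\infty$, Lemmas~\ref{lem:cut} and~\ref{lem:compact} and \eqref{eq:cont} show that $\Hn[p^R]$ converges locally weakly to $\kappa^R*\nu$, and so also in probability. Lemma~\ref{lem:trunc} gives the convergence of $\G_n$. The same argument, with all long edges deleted, gives the convergence of the graph of short edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:monotone}}\label{ssec:monotone}

Suppose that a monotone SIRG converges locally weakly along a subsequence, which we refine freely. We use Helly's theorem in the form that a locally uniformly bounded sequence of monotone functions has an a.e.\ convergent subsequence, with a monotone limit. In particular $\kappa_n\to\kappa$ a.e., so Assumptions~\ref{ass:conv} and~\ref{ass:geom} hold. Take a cutoff, and decrease it so that $L_n=o(n^{1/d})$.

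\paragraph{The kernels $b$ and $c$.} Fix $\delta>0$, and let $\mathcal I_n$ be the integral of $\kappa_n(\|z\|,1-\delta,1-\delta)$ over $\|z\|\le n^{1/d}/4$. With probability $\delta2^{-d}$, we have $W_U>1-\delta$ and $X_U\in I/2$. The degree of $U$ then dominates a $\mathrm{Bin}(n-1,\delta\mathcal I_n/n)$ variable, so $\mathcal I_n$ is bounded by tightness. By monotonicity and scaling, there is $C_\delta$ such that, for $x,y\le1-\delta$ and $t\le\sqrt d\,n^{1/d}$,
\begin{equation}\label{eq:Cdelta}
|\B_t|\,\kappa_n(t,x,y)\le\int_{\B_t}\kappa_n(\|z\|,x,y)\,dz\le C_\delta.
\end{equation}
By Helly's theorem, we may thus assume that the following limits exist a.e., for $t<\sqrt d$ in the first and along rational $t$ in the second:
\[
b(t,x,y)=\lim_{n\to\infty}n\kappa_n(n^{1/d}t,x,y),\qquad
c(x,y)=\lim_{t\downarrow0}\lim_{n\to\infty}\int_{L_n<\|z\|\le tn^{1/d}}\kappa_n(\|z\|,x,y)\,dz.
\]
Both have the required monotonicity. We set $b=0$ for $t\ge\sqrt d$.

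\paragraph{The long edges form a branching tree.} For marks $\sigma=(x,u)$ and $\sigma'=(y,u')$, let $h_n(\sigma,\sigma')$ be the probability of a long edge, multiplied by $\ind{x,y\le1-\delta}$. Let $\Hn^\delta$ be the corresponding subgraph of $\Hn$. Define
\[
\A_nf(\sigma)=\int n\,h_n(\sigma,\sigma')f(\sigma')\,d\sigma',
\]
and let $\A^\delta$ be the operator \eqref{eq:A} with the same truncation. By \eqref{eq:Cdelta} and symmetry, $\sup h_n\to0$, and these operators have norm at most $C_\delta$ on $L^1$ and on $L^\infty$. For bounded uniformly continuous $f$, splitting the integral at $\|u-u'\|=t$ and letting $t\downarrow0$ shows that $\A_nf\to\A^\delta f$ a.e. By density,
\begin{equation}\label{eq:op}
f_n\to f\text{ in }L^1\quad\Longrightarrow\quad\A_nf_n\to\A^\delta f\text{ in }L^1.
\end{equation}

Let $F$ be a finite rooted tree of height at most $K$, and let $\varphi_a$, $a\in F$, be bounded and continuous. Sum the product of the $\varphi_a$, evaluated at the marks, over all rooted isomorphisms from $F$ to $B^{\Hn^\delta}_U(K)$. Since the marks are i.i.d.\ and $\sup h_n\to0$, the expectation of this sum is
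\[
\int\prod_{a\in F}\varphi_a(\sigma_a)\prod_{\{a,a'\}\in E(F)}n\,h_n(\sigma_a,\sigma_{a'})\prod_{a\text{ of depth}<K}e^{-\A_n1(\sigma_a)}\prod_{a\in F}d\sigma_a+o(1).
\]
Integrate from the leaves to the root, using \eqref{eq:op}. The limit is the same expression for $\A^\delta$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, this is the corresponding expectation for the branching tree with intensity $\A^\delta$. The limiting probabilities of the trees $F$ sum to one, so $\Hn^\delta$ converges locally weakly to this branching tree.

The root degrees of these trees are tight as $\delta\downarrow0$, since $\Hn^\delta\subset\G_n$. Thus $\A1<\infty$ a.e. By \eqref{eq:A}, the marks under $\nu_{c,b}$ a.s.\ avoid any given null set, so $\nu_{c,b}$ is locally finite, and is the limit of its truncations. By Lemma~\ref{lem:small}(i), $\Hn$ converges locally weakly to $\nu_{c,b}$, and so in probability by Corollary~\ref{cor:conc}. Theorem~\ref{thm:free} now shows that $(\kappa,c,b)$ is admissible, and that $\G_n$ converges locally in probability to $\kappa*\nu_{c,b}$.

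\paragraph{Every admissible triple occurs.} Given $(\kappa,c,b)$ and $k\in\mathbb N$, put $r_n=n^{1/(2d)}$ and
\[
\kappa_{n,k}(t,x,y)=1\wedge\Big(\kappa(t,x,y)\ind{t\le k}+\frac{k\wedge c(x,y)}{|\B_{r_n}|}\ind{t\le r_n}+\frac{k\wedge b(n^{-1/d}t,x,y)}{n}\Big).
\]
This is monotone. For fixed $k$, the expected degree of a vertex given its mark is uniformly bounded, so the graphs are locally tight, and $L_n=\log n$ is a cutoff. By the argument above, they converge to the free product for the triple $(\kappa\ind{t\le k},k\wedge c,k\wedge b)$. As $k\to\infty$, these graphs can be coupled to increase to the locally finite graph $\kappa*\nu_{c,b}$. Letting $k=k_n\to\infty$ slowly enough gives a monotone SIRG with this local limit.\qed

\end{document}
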